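\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ai}{Ai}
\allowdisplaybreaks

\title{Bispectral functions without the prolate spheroidal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

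\begin{document}

\begin{abstract}
A conjecture from the 1980s predicts that the time-and-band limiting operator of a bispectral function commutes with a nonconstant differential operator. Casper and Yakimov proved it for large families of rank one and two. We show that it is false in higher rank. If the function has rank $r$ and the two limiting sets have $e_1$ and $e_2$ regular, separated endpoints, then a nonconstant commuting differential operator can exist only when $r^2e_1e_2\le4$. The operator may have any order and any continuous coefficients. In particular, the higher-order Airy kernels and the Pearcey kernel admit none. We also prove that every commuting differential operator lies in the Fourier algebra, and that in the limiting case $r^2e_1e_2=4$, which includes the sine and Airy kernels, these operators commute with each other.
\end{abstract}
\maketitle

\section{Introduction}

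In 1961, Slepian and Pollak \cite{SP} based their analysis of time-and-band limiting on the fact that the sine kernel on an interval commutes with a second-order differential operator. The same property was found for the Bessel kernel by Slepian \cite{S}, and for the Airy kernel by Tracy and Widom \cite{TW94}. It is known as the prolate spheroidal property.

The search for an explanation led Duistermaat and Gr\"unbaum \cite{DG} to the bispectral problem. A function $\psi(x,z)$ is \emph{bispectral} if
\begin{equation}\label{bisp}
L(x,\partial_x)\psi=g(z)\psi,\qquad B(z,\partial_z)\psi=f(x)\psi
\end{equation}
for some differential operators $L,B$ and nonconstant functions $f,g$. It is \emph{self-adjoint} if $L$ and $B$ can be taken formally symmetric. Its \emph{rank} \cite{W} is the greatest common divisor of the orders of all the operators in $x$ that have $\psi$ as an eigenfunction. Given two paths $\Gamma_1,\Gamma_2$, one forms the integral operator
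\begin{equation}\label{T}
Tu(x)=\int_{\Gamma_1}K(x,y)u(y)\,dy,\qquad K(x,y)=\int_{\Gamma_2}\psi(x,z)\psi(y,z)\,dz.
\end{equation}
It was conjectured in the mid 1980s that, under mild conditions on $\psi$ and on the paths, $T$ always commutes with a nonconstant differential operator. See \cite[\S1.1]{CY} for this formulation and its history. The main positive result, which completes a program announced in \cite{GY}, is due to Casper and Yakimov.

\begin{thm}[\cite{CY}, Theorem A]\label{CYthm}
Let $\psi$ be a self-adjoint bispectral Darboux transformation of $e^{xz}$, or of the rank two Airy or Bessel functions. Then, for suitable paths, $T$ commutes with a nonconstant formally symmetric differential operator.
\end{thm}

The operator is found by a dimension count in the Fourier algebra of $\psi$, which consists of the operators $P$ in $x$ such that $P\psi=\widehat P\psi$ for some operator $\widehat P$ in $z$. Later work treats all functions of rank one, where without self-adjointness commutation may have to be replaced by a reflection property \cite{CGYZ1}, as well as several discrete and matrix-valued settings \cite{CGYZ3,CGZ,CG}. The study of the whole algebra $\cD(T)$ of differential operators commuting with $T$ began in \cite{CGYZ2}, with two families of examples.

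Bispectral functions exist in every rank \cite{BHY,KR}, and to our knowledge the conjecture has remained undecided in rank at least three. The nonexistence results that we know concern commuting operators of low order: see \cite{G} for convolution kernels, \cite{Bl} for Hankel kernels, and \cite[\S4.5]{GPZ} for computational evidence in a matrix-valued example. Results of this kind cannot decide the conjecture, since the operators constructed in \cite{CY} have arbitrarily high order.

Consider the higher-order Airy functions
\begin{equation}\label{airy}
\Ai_{2k+1}(x)=\frac1{2\pi}\int_{\operatorname{Im}\sigma=1}\exp\Big(\frac{i\sigma^{2k+1}}{2k+1}+ix\sigma\Big)\,d\sigma,\qquad k\ge1,
\end{equation}
whose kernels describe multicritical edges of fermionic systems \cite{LMS}. The function $\psi=\Ai_{2k+1}(x+z)$ is entire, real on $\mathbb R^2$, rapidly decreasing at $+\infty$, bispectral and self-adjoint. It is a counterexample to the conjecture.

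\begin{thm}\label{counter}
Let $k\ge2$ and $\psi=\Ai_{2k+1}(x+z)$. Let each of $\Gamma_1,\Gamma_2$ be a half-line $[c,\infty)$ or, more generally, a nonempty finite union of nondegenerate closed intervals bounded below. Then the only differential operators commuting with $T$ are the constants.
\end{thm}

This follows from a theorem about arbitrary bispectral functions. Its setting is made precise in Definitions \ref{defT} and \ref{defD}. In brief, $\Gamma_1$ has $e_1\ge1$ endpoints at which $L$ is nonsingular, $f'\neq0$ and $f$ takes distinct values. The $e_2\ge1$ endpoints of $\Gamma_2$ that produce boundary terms satisfy the same conditions for $B$ and $g$. The second factor in the kernel \eqref{T} is a solution of the adjoint of \eqref{bisp}, which in the self-adjoint case may be $\psi$ itself.

\begin{thm}\label{main}
Let $T$ be a time-and-band limiting operator of a bispectral function $\psi$ of rank $r$.
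\begin{enumerate}
\item[i)] The algebra $\cD(T)$ is contained in the Fourier algebra of $\psi$.
\item[ii)] If $r^2e_1e_2>4$, and in particular if $r\ge3$, then $\cD(T)=\CC$.
\item[iii)] If $r^2e_1e_2=4$, then $\cD(T)$ is commutative and its nonzero elements have even order. If it contains an operator $D$ of order two, then $\cD(T)=\CC[D]$.
\end{enumerate}
\end{thm}

The bound is attained by the sine kernel, for which $(r,e_1,e_2)=(1,2,2)$, and by the Airy kernel, for which $(r,e_1,e_2)=(2,1,1)$. Thus the restriction to rank at most two in Theorem \ref{CYthm} is necessary. We do not claim that the condition $r^2e_1e_2\le 4$ is sufficient. No classification of bispectral functions is used.

Our strategy comes from the work of Bono Parisi and Pacharoni \cite{BP} on the Matrix Bochner Problem. They conjugate a weight matrix into a direct sum of scalar weights with different exponential factors. Since polynomial coefficients cannot mix these factors, the Fourier algebra becomes diagonal, and a study of leading coefficients leaves only the obvious operators. Our problem is scalar, but we show that the relevant operators act on a free module as matrix differential operators with polynomial coefficients. The formal exponential solutions of $B$ then play the role of the scalar weights.

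Section \ref{back} fixes the setting and collects elementary facts. In Section \ref{fourier} we carry out the diagonalization, characterize the Fourier algebra, and bound the number of zeros of the leading coefficients of its elements. Theorem \ref{main} is proved in Section \ref{structure}. Section \ref{examples} contains the proof of Theorem \ref{counter} and further examples.

\section{Background}\label{back}

\subsection{Bispectral functions and their rank}

Let $U,V\subset\CC$ be domains. We write $\cM(U)$ for the field of meromorphic functions on $U$, and $\Diff(U)$ for the algebra of differential operators with coefficients in $\cM(U)$. Throughout, $\psi\ne0$ is a holomorphic function on $U\times V$ satisfying \eqref{bisp}, where $f$, $g$ and the coefficients of $L$, $B$ are holomorphic. We put $N=\ord L$ and $M=\ord B$. Both are positive, because $f$ and $g$ are nonconstant.

A point $s\in U$ is \emph{regular} if neither $f'$ nor the leading coefficient of $L$ vanishes at $s$. A finite nonempty set of regular points is \emph{separated} if $f$ is injective on it. In $V$ these notions are defined using $g$ and $B$. The hypotheses are symmetric in $x$ and $z$, so every statement about $\psi$ has a dual version, which we use freely.

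\begin{lem}\label{indep}
If $S_2\subset V$ is separated, then the functions $\psi_{t,j}=\partial_z^j\psi(\cdot,t)$, for $t\in S_2$ and $j\ge0$, are linearly independent over $\CC$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be the space of functionals $\eta(u)=\sum c_{t,j}u^{(j)}(t)$ that annihilate $\psi(x,\cdot)$ for every $x$. By \eqref{bisp}, it is stable under $\eta\mapsto\eta\circ g$ and $\eta\mapsto\eta\circ B$. Suppose that $0\neq\eta\in\mathcal N$. Since $S_2$ is separated, composing $\eta$ with a suitable polynomial in $g$ gives the evaluation $\delta_t$ at some $t\in S_2$. For $0\le q\le pM$, the functional $\delta_t\circ B^p\circ(g-g(t))^q\in\mathcal N$ has order exactly $pM-q$. Hence $\psi_{t,j}=0$ for all $j$, which contradicts $\psi\ne0$.
\end{proof}

In particular, if $t$ is regular and $m\ge0$, every dense subset of $U$ contains points $x_0,\dots,x_m$ such that the Wronskian of the functions $\psi(x_i,\cdot)$ does not vanish at $t$. It also follows that no nonzero element of $\Diff(V)$ or of $\Diff(U)$ annihilates $\psi$.

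The \emph{Fourier algebra} of $\psi$ (see \cite[\S2.1]{CY}) is
\[
\cF=\{P\in\Diff(U): P\psi=\widehat P\psi\ \text{ for some }\widehat P\in\Diff(V)\}.
\]
The map $P\mapsto\widehat P$ is an anti-isomorphism onto the dual algebra $\widehat\cF$. Let $\cA$ be the algebra of functions in $\cF$, and let $\cL$ be the algebra of those $P\in\cF$ for which $\widehat P$ is a function. Both are commutative, $f\in\cA$ and $L\in\cL$. The rank $r$ is the greatest common divisor of the orders of the elements of $\cL$.

\begin{lem}\label{lead}
The coefficients of every $P\in\cF$ are holomorphic at the regular points. The leading coefficient of a nonzero $b\in\cL$ has no zero at a regular point, and is determined by $\ord b$ up to a constant factor.
\end{lem}
\begin{proof}
Let $s$ be regular and $n=\ord P$. Choose $z_0,\dots,z_n$, away from the poles of $\widehat P$, so that the Wronskian of the $\psi(\cdot,z_i)$ is nonzero at $s$. The functions $P\psi(\cdot,z_i)=(\widehat P\psi)(\cdot,z_i)$ are holomorphic, and the first claim follows from Cramer's rule. If $l$ and $\beta$ are the leading coefficients of $L$ and $b$, then $[L,b]=0$ gives $Nl\beta'=(\ord b)\,l'\beta$. This linear equation for $\beta$ proves the second claim.
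\end{proof}

As in \cite{DG}, we use the iterated commutators $P_{[0]}=P$, $P_{[k+1]}=[P_{[k]},f]$. If $P$ has order $n$ and leading coefficient $p$, then $P_{[n]}=n!\,p\,(f')^n$. For any rational function $q$, the Leibniz rule takes the form
\begin{equation}\label{leibniz}
P\big(q(f)u\big)=\sum_{k=0}^n\frac{q^{(k)}(f)}{k!}\,P_{[k]}u.
\end{equation}
We set $\theta=L_{[N-1]}$, which has order one, and $a=[\theta,f]$, which is a nonzero function.

\begin{lem}\label{theta}
Let $\cG$ be a unital subalgebra of $\Diff(U)$ containing $f$ and $L$. For every $P\in\cG$ there are $k\ge0$ and functions $h_j\in\cG$ such that $a^kP=\sum_j h_j\theta^j$.
\end{lem}
\begin{proof}
If $n=\ord P$, then $n!\,a^nP-P_{[n]}\theta^n$ lies in $\cG$ and has order less than $n$. Now use induction on $n$.
\end{proof}

\begin{prop}\label{rank}
The rank of $\psi$ does not change when $x$ and $z$ are interchanged.
\end{prop}
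\begin{proof}
The integral domain $\cA\otimes_\CC\cL$ acts on $\cF$ by $(h\otimes b)P=hPb$. The rank of this module is symmetric in $x$ and $z$, so it suffices to show that it equals $r$.

By Lemma \ref{lead}, $\cL$ has a basis $(b_\nu)$ whose orders are distinct and include all large multiples of $r$. The operators $\theta^jb_\nu$, $0\le j<r$, then have distinct orders, which include all large integers. Hence $1,\theta,\dots,\theta^{r-1}$ freely generate a submodule $\cF'$. Let $\KK$ be the fraction field of $\cA$. By Lemma \ref{theta}, $\KK\cF=\bigoplus_j\KK\theta^j$, so $\KK\cF'$ has finite codimension in $\KK\cF$. For each $P\in\cF$, the operators $PL^i$, $i\geq 0$, are therefore dependent over $\KK$ modulo $\KK\cF'$. Clearing denominators, we see that $\cF/\cF'$ is a torsion module.
\end{proof}

\subsection{Time-and-band limiting and the algebra $\cD(T)$}

The formal adjoint and the bilinear concomitant of $P=\sum_j p_j\partial^j$ are
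\[
P^*=\sum_j(-\partial)^j\circ p_j,\qquad \cC_P(u,v)=\sum_j\sum_{i=0}^{j-1}(-1)^i\,u^{(j-1-i)}(p_jv)^{(i)}.
\]
They satisfy the classical identities
\begin{align}
\partial\,\cC_P(u,v)&=v\,Pu-u\,P^*v,\label{lagrange}\\
\cC_{P_1P_2}(u,v)&=\cC_{P_1}(P_2u,v)+\cC_{P_2}(u,P_1^*v).\label{product}
\end{align}
We write $\cC_P(u,v;s)$ for the value at $s$, and say that $\cC_P$ \emph{vanishes at} $s$ if this value is zero for all $u,v$. For $P\neq0$, we denote by $m_s(P)$ the order of vanishing at $s$ of its leading coefficient. For symmetric operators, the next fact underlies the dimension count in \cite{GY,CY}.

\begin{lem}\label{half}
If $P\ne0$ has holomorphic coefficients near $s$ and $\cC_P$ vanishes at $s$, then $m_s(P)\ge\frac12\ord P$.
\end{lem}
\begin{proof}
Take $s=0$, and put $k=m_0(P)$ and $d=\ord P-k$. Suppose that $d>k$, and let $0\le i<d$. By homogeneity, only the terms $x^l\partial^{l+d}$ of the Taylor expansion of $P$ contribute to $\cC_P(x^i,x^{d-1-i};0)$. Their sum is $\partial^d\circ q(x\partial)$, where $q$ is a polynomial of degree exactly $k$. By \eqref{product},
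\[
0=\cC_P(x^i,x^{d-1-i};0)=(-1)^{d-1-i}\,i!\,(d-1-i)!\;q(i).
\]
Thus $q$ has $d>k$ roots, a contradiction.
\end{proof}

Let $\widetilde\psi\neq0$ be a holomorphic function on $U\times V$ with
\[
L^*\widetilde\psi=g(z)\widetilde\psi,\qquad B^*\widetilde\psi=f(x)\widetilde\psi.
\]
It is bispectral, with the same regular points as $\psi$. If $L$ and $B$ are symmetric we may take $\widetilde\psi=\psi$, and for $\psi=e^{ixz}$ we may take $\widetilde\psi=e^{-ixz}$. By \eqref{lagrange}, the kernel $K(x,y)=\int_{\Gamma_2}\psi(x,z)\widetilde\psi(y,z)\,dz$ satisfies
\begin{equation}\label{CD}
\big(f(x)-f(y)\big)K(x,y)=\sum_{t\in S_2}\varepsilon_t\,\cC_B\big(\psi(x,\cdot),\widetilde\psi(y,\cdot);t\big).
\end{equation}
Here $\varepsilon_t=\pm1$, and $S_2$ is a set of endpoints of $\Gamma_2$ such that the boundary terms vanish at the remaining ends. This happens at $+\infty$ for the Airy kernel and at $0$ for the Bessel kernel. We will use only the identity \eqref{CD}.

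\begin{definition}\label{defT}
Let $K$ be a holomorphic function on $U\times U$ satisfying \eqref{CD} for a separated set $S_2\subset V$ and nonzero constants $\varepsilon_t$. Let $\Gamma_1\subset U$ be a finite union of disjoint smooth simple arcs, not necessarily compact, and let $S_1\subset\Gamma_1$ be a separated set consisting of some of their endpoints. We call $Tu(x)=\int_{\Gamma_1}K(x,y)u(y)\,dy$ a \emph{time-and-band limiting operator} of $\psi$, and we put $e_1=|S_1|$, $e_2=|S_2|$.
\end{definition}

\begin{definition}\label{defD}
We denote by $\cD(T)$ the set of differential operators $P$ with continuous coefficients on $\Gamma_1$ such that $PTu=TPu$ for all $u\in C_c^\infty(\Gamma_1)$. The functions $u$ need not vanish at the endpoints that belong to $\Gamma_1$.
\end{definition}

Nothing is required of $P$ at the open ends of $\Gamma_1$. Remark \ref{bc} explains why we impose no boundary conditions on $S_1$.

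\section{The Fourier algebra of $\psi$}\label{fourier}

Fix a separated set $S_2\subset V$. Let $\Delta_t$ be the span of the functions $\psi_{t,j}$, $j\geq0$, and put
\[
\Delta=\bigoplus_{t\in S_2}\Delta_t,\qquad \cG=\{P\in\Diff(U):P\Delta\subset\Delta\}.
\]
If $P\in\cF$, then $\widehat P$ is holomorphic at $t$ by Lemma \ref{lead}, and $P\psi_{t,j}=\partial_z^j\widehat P\psi|_{z=t}\in\Delta_t$. Hence $\cF\subset\cG$. Our first goal is to prove that equality holds.

We have $f^p\psi_{t,j}=\partial_z^jB^p\psi|_{z=t}$, and $\partial_z^jB^p$ has order $j+pM$ with leading coefficient nonzero at $t$. By Lemma \ref{indep}, $\Delta$ is therefore a free $\CC[f]$-module with basis
\[
\{u_1,\dots,u_\mu\}=\{\psi_{t,j}:t\in S_2,\ 0\le j<M\},\qquad\mu=M|S_2|.
\]
Let $E=\CC(f)\Delta\subset\cM(U)$. We identify it with $\CC(\lambda)^\mu$ by means of this basis, with $\lambda$ corresponding to $f$. By \eqref{leibniz}, each $P\in\cG$ preserves $E$ and acts on it as a $\mu\times\mu$ matrix differential operator $P_E$ in $\lambda$, with polynomial coefficients and order at most $\ord P$. Moreover, $\theta_E-a_E\partial_\lambda$ has order zero. We will diagonalize all the operators $P_E$ simultaneously.

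\smallskip
Let $\FF=\CC((w^{-1}))$. The \emph{degree} of a nonzero element of $\FF$ is the largest exponent of $w$ in it. Let $b_M$ be the leading coefficient of $B$. For each $t\in S_2$ there are $M$ series $\varphi\in\CC[[z-t]]$ with $b_M(\varphi')^M=1$ and $\varphi(t)=0$, and they have distinct values of $\varphi'(t)$. We label these $\mu$ series $\varphi_\alpha$, write $t_\alpha$ for the corresponding point, and set
\[
\cW_\alpha=e^{w\varphi_\alpha}\,\CC[[z-t_\alpha]]((w^{-1}))\subset\FF[[z-t_\alpha]].
\]
This space is stable under $\FF[\partial_w]$ and under differential operators in $z$ with coefficients in $\CC[[z-t_\alpha]]$, and the two actions commute. It contains a formal eigenfunction
\[
\Psi_\alpha=e^{w\varphi_\alpha}\sum_{k\ge0}\xi_{\alpha,k}(z)w^{-k},\qquad \xi_{\alpha,0}(t_\alpha)=1,\qquad B\Psi_\alpha=w^M\Psi_\alpha.
\]
This is the usual formal Baker function \cite{SW}. It exists because $e^{-w\varphi_\alpha}Be^{w\varphi_\alpha}-w^M$ is a polynomial in $w$ of degree $M-1$ whose top coefficient is a first-order operator nonsingular at $t_\alpha$, so that the $\xi_{\alpha,k}$ can be found recursively.

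\begin{lem}\label{exp}
For each $t\in S_2$, the sum of the spaces $\cW_\alpha$ with $t_\alpha=t$ is direct.
\end{lem}
\begin{proof}
Suppose that $\sum e^{w\varphi_\alpha}A_\alpha=0$, with $A_\alpha\in\CC[[z-t]]((w^{-1}))$ not all zero. Give $w^p(z-t)^q$ the weight $p-q$. The weights in $A_\alpha$ are bounded above, and each of them occurs in finitely many monomials. Let $d$ be the largest weight occurring in any $A_\alpha$, and put $X=w(z-t)$. The part of weight $d$ of the relation is $w^d\sum e^{\varphi_\alpha'(t)X}p_\alpha(X)=0$, with polynomials $p_\alpha$ not all zero. This is impossible, since distinct exponentials are linearly independent over $\CC[X]$.
\end{proof}

Define linear maps $\iota_\alpha:\Delta\to\FF$ by
\[
\iota_\alpha(\psi_{t,j})=\begin{cases}\partial_z^j\Psi_\alpha|_{z=t}=\varphi_\alpha'(t)^jw^j+O(w^{j-1})&\text{if }t=t_\alpha,\\ 0&\text{otherwise.}\end{cases}
\]
The map $\iota_\alpha$ is injective on $\Delta_{t_\alpha}$, and
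\begin{equation}\label{deg}
\text{every nonzero element of $\iota_\alpha(\Delta)$ has degree at least $0$.}
\end{equation}
For $t=t_\alpha$ and any differential operator $Q$ with coefficients in $\CC[[z-t]]$, we have
\begin{equation}\label{iotaQ}
\iota_\alpha\big(Q\psi|_{z=t}\big)=Q\Psi_\alpha|_{z=t}.
\end{equation}
Taking $Q=\partial_z^jB$, we get $\iota_\alpha(fu)=w^M\iota_\alpha(u)$. We extend $\iota_\alpha$ to $E$ by this rule, and put $\iota=(\iota_\alpha)_\alpha:E\to\FF^\mu$.

The matrix $G=(\iota_\alpha(u_i))$ is block diagonal, and the leading terms of each block form a Vandermonde matrix. Hence $G$ is invertible. For $P\in\cG$, substitute $\lambda=w^M$ in $P_E$ and set $\mathbf P=GP_EG^{-1}$. This defines a homomorphism $\cG\to\Mat_\mu(\FF[\partial_w])$ such that $\mathbf f=w^MI$ and
\begin{equation}\label{inter}
\iota(Pu)=\mathbf P\,\iota(u),\qquad u\in E.
\end{equation}

\begin{prop}\label{Ldiag}
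The operator $\mathbf L$ is diagonal, with entries $L_\alpha=g_\alpha(\partial_w)+O(w^{-1})$, where the $g_\alpha$ are pairwise distinct polynomials. Here $O(w^{-1})$ stands for an operator whose coefficients have negative degree.
\end{prop}
\begin{proof}
Fix $t\in S_2$. Since $L\psi_{t,j}=\partial_z^j(g\psi)|_{z=t}$, the identities \eqref{inter} for $u=\psi_{t,j}$, $j\ge0$, say that
\[
\sum_{\beta:\,t_\beta=t}\mathbf L_{\alpha\beta}\Psi_\beta=\begin{cases}g\Psi_\alpha&\text{if }t_\alpha=t,\\0&\text{otherwise.}\end{cases}
\]
By Lemma \ref{exp}, $\mathbf L_{\alpha\alpha}\Psi_\alpha=g\Psi_\alpha$ and $\mathbf L_{\alpha\beta}\Psi_\beta=0$ for $\beta\ne\alpha$. A nonzero $H\in\FF[\partial_w]$ can be written as $w^d(p(\partial_w)+O(w^{-1}))$ with a polynomial $p\neq0$, and then
\[
H\Psi_\beta=e^{w\varphi_\beta}w^d\big(p(\varphi_\beta)\xi_{\beta,0}+O(w^{-1})\big)\ne0.
\]
Therefore $\mathbf L$ is diagonal, and its entries have the stated form with $g_\alpha(\varphi_\alpha(z))=g(z)$. Since $S_2$ is separated, the two numbers $g_\alpha(0)=g(t_\alpha)$ and $g_\alpha'(0)=g'(t_\alpha)/\varphi_\alpha'(t_\alpha)$ determine $\alpha$.
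\end{proof}

The next proposition is our counterpart of the diagonal form of the Fourier algebra in \cite[\S4]{BP}.

\begin{prop}\label{diag}
For every $P\in\cG$, the operator $\mathbf P$ is diagonal.
\end{prop}
\begin{proof}
Let $\overline\FF$ be the algebraically closed field of Puiseux series in $w^{-1}$. A function $h\in\cG$ preserves the finite-dimensional $\CC(f)$-subspace $E$ of the field $\cM(U)$, so it is algebraic over $\CC(f)$. Its minimal polynomial is separable, and hence the matrix $\mathbf h$ is diagonalizable over $\overline\FF$. If $h\ne0$, then $\mathbf h$ is invertible. Let $R$ be the $\overline\FF$-span of all these matrices. It is a commutative algebra of simultaneously diagonalizable matrices, so it is spanned by its idempotents.

The commutator $[\theta,h]$ is again a function in $\cG$, and $[\boldsymbol\theta,cI]=\frac{dc}{d\lambda}\,\mathbf a$ for $c\in\overline\FF$. Thus $\delta=[\boldsymbol\theta,\cdot\,]$ is a derivation of $R$. If $\pi\in R$ is idempotent, then $(1-2\pi)\delta\pi=0$ and $(1-2\pi)^2=1$, whence $\delta\pi=0$. So $\pi$ commutes with $\boldsymbol\theta$ and with every $\mathbf h$. By Lemma \ref{theta}, it commutes with $\mathbf L$, that is,
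\[
L_\alpha\circ\pi_{\alpha\beta}=\pi_{\alpha\beta}\circ L_\beta.
\]
If $\pi_{\alpha\beta}\ne0$, then $\pi_{\alpha\beta}^{-1}\circ\partial_w\circ\pi_{\alpha\beta}=\partial_w+O(w^{-1})$, and it follows that $g_\alpha=g_\beta$. By Proposition \ref{Ldiag}, $\alpha=\beta$. Hence $R$ consists of diagonal matrices.

The operator $\boldsymbol\theta$ is also diagonal, being an iterated commutator of $\mathbf L$ with $w^MI$. A second application of Lemma \ref{theta} completes the proof.
\end{proof}

We denote the diagonal entries of $\mathbf P$ by $P_\alpha$.

\begin{thm}\label{stab}
An operator $P\in\Diff(U)$ belongs to $\cF$ if and only if $P\Delta\subset\Delta$. In this case $P_\alpha\Psi_\alpha=\widehat P\Psi_\alpha$ for every $\alpha$.
\end{thm}
\begin{proof}
Let $P\in\cG$, fix $\alpha$, and put $t=t_\alpha$. If $t_\beta\ne t$, then $\iota_\beta(P\Delta_t)=P_\beta\iota_\beta(\Delta_t)=0$. Since $\iota_\beta$ is injective on $\Delta_{t_\beta}$, we get $P\Delta_t\subset\Delta_t$.

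We have $\partial_z^k\Psi_\alpha=e^{w\varphi_\alpha}w^k\big((\varphi'_\alpha)^k\xi_{\alpha,0}+O(w^{-1})\big)$, and $(\varphi'_\alpha)^k\xi_{\alpha,0}$ is a unit of $\CC[[z-t]]$. By removing the nonnegative powers of $w$ one at a time, we find a differential operator $Q$ with coefficients in $\CC[[z-t]]$ such that
\[
P_\alpha\Psi_\alpha-Q\Psi_\alpha=e^{w\varphi_\alpha}\rho,\qquad\rho\in w^{-1}\CC[[z-t,w^{-1}]].
\]
By \eqref{iotaQ} and \eqref{inter}, the $j$-th $z$-derivative at $t$ of the left-hand side is
\begin{equation}\label{taylor}
\iota_\alpha\big(P\psi_{t,j}-\partial_z^jQ\psi|_{z=t}\big).
\end{equation}
If $\rho\ne0$, the first nonzero Taylor coefficient in $z-t$ of $e^{w\varphi_\alpha}\rho$ is that of $\rho$. It has negative degree, which contradicts \eqref{deg}. Hence $\rho=0$, and \eqref{taylor} vanishes for every $j$. As $\iota_\alpha$ is injective on $\Delta_t$, we obtain $P\psi=Q\psi$ as power series in $z-t$.

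Finally, choose $x_0,\dots,x_m$, with $m\geq\ord Q$, away from the poles of $P$ and such that the Wronskian of the $\psi(x_i,\cdot)$ is nonzero at $t$. By Cramer's rule, the coefficients of $Q$ are Taylor series of functions in $\cM(V)$. Therefore $P\in\cF$ and $\widehat P=Q$.
\end{proof}

\begin{remark}
In rank one, descriptions of this type are known through the adelic Grassmannian; see \cite{CH,CGYZ1}. The step $\rho=0$ is a form of Sato's criterion for a pseudo-differential operator to be differential.
\end{remark}

The rank enters through the following inequality. It is an elementary analogue of the stationary phase formula for the Fourier transform of differential equations \cite{Ma}.

\begin{thm}\label{count}
Let $S_1\subset U$ be separated. Every nonzero $P\in\cF$ satisfies
\[
r\sum_{s\in S_1}m_s(P)\le\ord\widehat P.
\]
\end{thm}
\begin{proof}
Put $k=\sum_s m_s(P)$ and $m=\ord\widehat P$, and suppose that $rk>m$. Let $Y=[L,f]$. It has order $N-1$, and its leading coefficient $\gamma$ has no zero on $S_1$.

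Let $\KK'$ be the fraction field of $\widehat\cL$. By the dual of Lemma \ref{theta}, $\KK'\widehat\cF=\bigoplus_j\KK'\vartheta^j$ for some $\vartheta\in\widehat\cF$ of order one. The subspace $\KK'\widehat\cF\widehat P$ contains operators of every order $\ge m$, so its codimension is at most $m$. It therefore contains a nontrivial $\KK'$-linear combination of the $rk$ operators $\widehat{f^iY^j}$, $0\le i<k$, $0\le j<r$. Clearing denominators and returning to $\cF$, we obtain
\begin{equation}\label{relation}
\sum_{i<k,\ j<r}f^iY^jb_{ij}=PQ,
\end{equation}
with $Q\in\cF$ and $b_{ij}\in\cL$ not all zero.

Since $r$ divides $N$ and $\ord b_{ij}$, the order of a nonzero term $f^iY^jb_{ij}$ is congruent to $-j$ modulo $r$. Thus all the terms of maximal order have the same $j$ and the same $\ord b_{ij}$. By Lemma \ref{lead}, the sum of their leading coefficients is $q(f)\gamma^j\beta$, where $\beta$ has no zero on $S_1$ and $q\ne0$ is a polynomial of degree less than $k$. This function is not zero, so by \eqref{relation} it is the leading coefficient of $PQ$.

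The coefficients of $Q$ are holomorphic on $S_1$, by Lemma \ref{lead}. Hence $q(f)$ vanishes at each $s\in S_1$ to order at least $m_s(P)$. As $S_1$ is separated, $q$ has at least $k$ roots counted with multiplicity, a contradiction.
\end{proof}

\section{The structure of the algebra $\cD(T)$}\label{structure}

Let $T$ be as in Definition \ref{defT}. We first show that every $P\in\cD(T)$ preserves $\Delta$ and that the concomitants of $P$ and $\widehat P$ vanish at the endpoints. We then apply Theorem \ref{count} in both variables.

For $t\in S_2$ we have $\cC_B(u,v;t)=\sum_{i,j<M}c_{ij}u^{(i)}(t)v^{(j)}(t)$, where $c_{ij}=0$ for $i+j\ge M$ and $c_{ij}=\pm b_M(t)$ for $i+j=M-1$. The matrix $(c_{ij})$ is thus invertible. The functions $\partial_z^j\widetilde\psi(\cdot,t)$, for $t\in S_2$ and $j<M$, are independent over $\CC(f)$ for the same reason as the $u_i$. Hence \eqref{CD} reads
\begin{equation}\label{uv}
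K(x,y)=\frac{\sum_{i=1}^\mu u_i(x)v_i(y)}{f(x)-f(y)},
\end{equation}
with $v_1,\dots,v_\mu$ linearly independent over $\CC(f)$. In particular, $\partial_y^jK(\cdot,y)\in E$ for all $y\in U$ and $j\ge0$.

From now on we fix $t\in S_2$ and an index $\alpha$ with $t_\alpha=t$, and we write $\varphi,\Psi,\cW$ for $\varphi_\alpha,\Psi_\alpha,\cW_\alpha$. The operator $\partial_z$ is bijective on $\cW$, with
\[
\partial_z^{-1}(e^{w\varphi}A)=e^{w\varphi}\sum_{k\ge0}(-1)^kw^{-k-1}\Big(\frac1{\varphi'}\partial_z\Big)^k\frac A{\varphi'}.
\]
We define a formal integral $\cI:\cW\to\FF$ by $\cI(\Phi)=(\partial_z^{-1}\Phi)|_{z=t}$. It commutes with $\FF[\partial_w]$. If $\phi\in\CC[[z-t]]$ vanishes at $t$ to order exactly $q$, the formula above shows that
\begin{equation}\label{degI}
\cI(\phi\Psi)\text{ is nonzero and has degree }-q-1.
\end{equation}
In particular, each coefficient of $\cI(\phi\Psi)$ depends on only finitely many Taylor coefficients of $\phi$.

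\begin{lem}\label{iotaK}
For all $y\in U$ and $j\ge0$,
\begin{equation}\label{KI}
\iota_\alpha\big(\partial_y^jK(\cdot,y)\big)=\varepsilon_t\,\cI\big(\partial_y^j\widetilde\psi(y,\cdot)\,\Psi\big).
\end{equation}
The functions $\partial_y^jK(\cdot,s)$, for $s\in S_1$ and $j\ge0$, are linearly independent.
\end{lem}
\begin{proof}
Put $\phi=\widetilde\psi(y,\cdot)$. By \eqref{CD} and \eqref{iotaQ},
\[
\big(w^M-f(y)\big)\,\iota_\alpha\big(K(\cdot,y)\big)=\varepsilon_t\,\cC_B(\Psi,\phi;t).
\]
By \eqref{lagrange}, the element $\cC_B(\Psi,\phi)$ of $\cW$ has derivative $(w^M-f(y))\phi\Psi$. This proves \eqref{KI} for $j=0$. In view of \eqref{uv}, the general case follows by differentiating in $y$ the coefficient of each power of $w$.

If $\sum c_{s,j}\partial_y^jK(\cdot,s)=0$, then \eqref{KI} and \eqref{degI} give $\sum c_{s,j}\partial_y^j\widetilde\psi(s,\cdot)=0$. By the dual of Lemma \ref{indep}, applied to $\widetilde\psi$, all the $c_{s,j}$ vanish.
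\end{proof}

\begin{prop}\label{xside}
Let $P\in\cD(T)$. Its coefficients extend to functions in $\cM(U)$ without poles on $\Gamma_1$. Moreover, $\cC_P$ vanishes at every point of $S_1$, and
\begin{equation}\label{PK}
P_xK(x,y)=P_y^*K(x,y)\quad\text{on }U\times U.
\end{equation}
\end{prop}
\begin{proof}
The space $T(C_c^\infty(\Gamma_1))$ consists of holomorphic functions on $U$. If it were finite-dimensional, then by approximating point masses we would find that it contains $K(\cdot,y)$ for all $y\in\Gamma_1$. It would then contain all the $\partial_y^jK(\cdot,s)$, contrary to Lemma \ref{iotaK}. So we can choose $\eta_0,\dots,\eta_n\in C_c^\infty(\Gamma_1)$, with $n=\ord P$, such that the $T\eta_i$ are linearly independent. Their Wronskian is not identically zero, and the functions $TP\eta_i$ are holomorphic on $U$. Cramer's rule, applied to $PT\eta_i=TP\eta_i$, shows that the coefficients of $P$ agree with elements of $\cM(U)$ off a discrete set. By continuity, these have no poles on $\Gamma_1$.

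For $u$ vanishing near the endpoints, integration by parts turns $PTu=TPu$ into $\int_{\Gamma_1}(P_xK-P_y^*K)\,u(y)\,dy=0$. This gives \eqref{PK} on $\Gamma_1\times\Gamma_1$, and hence on $U\times U$. For $u$ supported near $s\in S_1$, the same computation now leaves only the boundary term $\cC_P(u,K(x,\cdot);s)=0$. It is a linear relation among the functions $\partial_y^jK(\cdot,s)$, so its coefficients are zero. Since the derivatives of $u$ at $s$ are arbitrary, $\cC_P$ vanishes at $s$.
\end{proof}

In particular, $\cD(T)$ is a subalgebra of $\Diff(U)$.

\begin{remark}\label{bc}
The kernel $K(y,x)$ satisfies \eqref{CD} for the pair $(\widetilde\psi,\psi)$. By Lemma \ref{iotaK} applied to it, any finite set of derivatives of $Tu$ on $S_1$ can be prescribed, even with $u$ supported away from the endpoints. So a domain that contains these functions $u$ and is preserved by $T$ cannot be subject to a nontrivial linear boundary condition on $S_1$.
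\end{remark}

\begin{prop}\label{inF}
Every $P\in\cD(T)$ belongs to $\cF$.
\end{prop}
\begin{proof}
Let $n=\ord P$. Insert \eqref{uv} in \eqref{PK} and use \eqref{leibniz} on both sides:
\[
\sum_{i=1}^\mu\sum_{k=0}^n\frac{(-1)^k(P_{[k]}u_i)(x)\,v_i(y)}{(f(x)-f(y))^{k+1}}
=\sum_{i=1}^\mu\sum_{k=0}^n\frac{u_i(x)\,\big((P^*)_{[k]}v_i\big)(y)}{(f(x)-f(y))^{k+1}}.
\]
After multiplication by $(f(x)-f(y))^{n+1}$, this is an identity in $\cM(U)\otimes_\CC\cM(U)$. Fix $j$. As the $v_i$ are independent over $\CC(f)$, there is a linear map $\ell:\cM(U)\to\CC(\lambda)$ with $\ell(fv)=\lambda\ell(v)$ and $\ell(v_i)=\delta_{ij}$. Apply $\ell$ to the second factor and divide by $(f-\lambda)^{n+1}$. We obtain
\[
P\Big(\frac{u_j}{f-\lambda}\Big)=\sum_{i,k}\frac{\rho_{ik}(\lambda)\,u_i}{(f-\lambda)^{k+1}},\qquad\rho_{ik}\in\CC(\lambda).
\]
Now expand both sides at $\lambda=\infty$. On the left, the coefficient of $\lambda^{-p-1}$ is $-P(f^pu_j)$. On the right, every coefficient lies in $\sum_i\CC[f]u_i=\Delta$. Hence $P\Delta\subset\Delta$, and Theorem \ref{stab} applies.
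\end{proof}

\begin{prop}\label{zside}
If $P\in\cD(T)$, then $\cC_{\widehat P}$ vanishes at every point $t\in S_2$.
\end{prop}
\begin{proof}
Let $y\in U$ not be a pole of $P$, and put $\phi=\widetilde\psi(y,\cdot)$ and $\phi_1=(P^*\widetilde\psi)(y,\cdot)$. Apply $\iota_\alpha$ to \eqref{PK}. By \eqref{inter}, \eqref{KI} and Theorem \ref{stab},
\[
\cI(\phi_1\Psi)=P_\alpha\,\cI(\phi\Psi)=\cI(\phi\,P_\alpha\Psi)=\cI(\phi\,\widehat P\Psi).
\]
By \eqref{lagrange}, this means that
\[
\cC_{\widehat P}(\Psi,\phi;t)=\cI\big((\phi_1-\widehat P^{\,*}\phi)\Psi\big).
\]
The left-hand side lies in $\iota_\alpha(\Delta)$. By \eqref{degI}, the right-hand side is zero or has negative degree. Hence both are zero, by \eqref{deg}. The series $\partial_z^j\Psi|_{z=t}$ are linearly independent, so $\cC_{\widehat P}(u,\widetilde\psi(y,\cdot);t)=0$ for every $u$. Letting $y$ vary and applying Lemma \ref{indep} to $\widetilde\psi$, we conclude that $\cC_{\widehat P}$ vanishes at $t$.
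\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is Proposition \ref{inF}. Let $P\in\cD(T)$ be nonzero, and put $n=\ord P$ and $m=\ord\widehat P$. By Propositions \ref{xside} and \ref{zside}, Lemma \ref{half} applies to $P$ on $S_1$ and to $\widehat P$ on $S_2$. Theorem \ref{count} and its dual, in which the rank is again $r$ by Proposition \ref{rank}, give
\begin{equation}\label{two}
m\ge r\sum_{s\in S_1}m_s(P)\ge\frac{re_1}2\,n,\qquad
n\ge r\sum_{t\in S_2}m_t(\widehat P)\ge\frac{re_2}2\,m.
\end{equation}
If $r^2e_1e_2>4$, these inequalities force $n=m=0$. Then $P(x)\psi=\widehat P(z)\psi$, so $P$ is constant. This proves ii).

If $r^2e_1e_2=4$, all the inequalities in \eqref{two} are equalities. Thus $m_s(P)=n/2$ for each $s\in S_1$, and $n$ is even. Let $P_1,P_2\in\cD(T)$ both have order $n$. For a suitable $c\in\CC$, the coefficient of $\partial^n$ in $P_1-cP_2\in\cD(T)$ vanishes at $s$ to order greater than $n/2$, so it vanishes identically. Hence
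\begin{equation}\label{one}
\ord P_1=\ord P_2\quad\Longrightarrow\quad\ord(P_1-cP_2)<\ord P_1\ \text{ for some }c\in\CC.
\end{equation}
If $D\in\cD(T)$ has order two, induction on the order now gives $\cD(T)=\CC[D]$.

Commutativity follows from \eqref{one} by a standard argument in the spirit of Schur. We may assume that $\cD(T)\ne\CC$. The orders of its elements include all large multiples of their greatest common divisor $d$. By \eqref{one}, every nonzero right ideal has finite codimension, so any two of them have nonzero intersection. Thus $\cD(T)$ is an Ore domain, and the order extends to its skew field of fractions. By \eqref{one} again, a fraction of order zero is a constant plus a fraction of negative order. Fix a fraction $\tau$ of order $d$. Every element of $\cD(T)$ then agrees with an element of the commutative ring $\CC[\tau,\tau^{-1}]$, up to a remainder of arbitrarily negative order. Consequently every commutator in $\cD(T)$ is zero.
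\end{proof}

\begin{remark}
Part iii) applies to all the self-adjoint Darboux transformations of $\Ai(x+z)$, on half-lines with regular endpoints. In \cite{CGYZ2}, commutation was verified for explicit operators attached to the first two levels of this family.
\end{remark}

\begin{remark}
The hypothesis that $g$ is injective on $S_2$ cannot be dropped. The function $\psi=\widetilde\psi=\cos xz+\sin xz$ has rank two, with $f=x^2$ and $g=z^2$. For $\Gamma_2=[-1,1]$ its kernel is $2\sin(x-y)/(x-y)$. On $\Gamma_1=[1,2]$ this kernel commutes with a translate of the prolate operator, although $r^2e_1=8$.
\end{remark}

\section{Higher rank examples}\label{examples}

The rank is easy to compute when $U=\CC$ and $f(x)=x$. A function $h\in\cA$ preserves the finitely generated $\CC[x]$-module $\Delta$, so it is integral over $\CC[x]$. Being meromorphic on $\CC$, it is a polynomial. Hence $\widehat\cA=\CC[B]$, and Proposition \ref{rank} gives
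\begin{equation}\label{rM}
r=\ord B.
\end{equation}

\subsection{The higher-order Airy kernels}

\begin{proof}[Proof of Theorem \ref{counter}]
The integral \eqref{airy} defines a nonzero entire function $\phi$. In every horizontal strip, $\phi$ and its derivatives are $O(e^{-\operatorname{Re}x})$. Integration by parts gives $(-1)^{k+1}\phi^{(2k)}=x\phi$. Thus $\psi=\phi(x+z)$ satisfies \eqref{bisp} on $\CC\times\CC$, with $f=x$, $g=z$ and the symmetric operators
\[
L=(-1)^{k+1}\partial_x^{2k}-x,\qquad B=(-1)^{k+1}\partial_z^{2k}-z.
\]
Every finite nonempty subset of $\CC$ is separated. Let $S_1$ and $S_2$ be the sets of finite endpoints of the components of $\Gamma_1$ and $\Gamma_2$. By the decay of $\phi$, the kernel $K$ is entire and satisfies \eqref{CD} with $\widetilde\psi=\psi$. By \eqref{rM}, the rank is $2k\ge4$, and Theorem \ref{main} gives $\cD(T)=\CC$.
\end{proof}

The same argument works for complex paths, as long as each has a finite endpoint and the integral over $\Gamma_2$ converges locally uniformly with no boundary terms at infinity. For $k=1$, it shows that among the sets in Theorem \ref{counter}, a nonconstant commuting operator exists only in the case found in \cite{TW94}, where both are half-lines.

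\subsection{The Pearcey kernel}

The Pearcey kernel \cite{BH,TW06} is the entire function
\[
K(x,y)=\frac{p''(x)q(y)-p'(x)q'(y)+p(x)q''(y)-\rho\,p(x)q(y)}{x-y},
\]
where $\rho\in\mathbb R$ and $p,q$ are certain nonzero solutions of $p'''-\rho p'=xp$ and $q'''-\rho q'=-yq$. It satisfies \eqref{CD} with $f=x$, $g=z$ and
\[
\psi=p(x+z),\qquad\widetilde\psi=q(x+z),\qquad B=\partial_z^3-\rho\,\partial_z-z,\qquad S_2=\{0\}.
\]
By \eqref{rM}, the rank is three. Therefore no nonconstant differential operator commutes with the Pearcey kernel on a compact interval, or on a finite union of them.

\subsection{An elementary example}

Finally, consider the eigenfunctions of a semi-infinite beam clamped at the origin,
\[
\psi(x,z)=\cos xz-\sin xz-e^{-xz}.
\]
Here $L=\partial_x^4$, $B=\partial_z^4$, $f=x^4$ and $g=z^4$. An element of $\cL$ commutes with $\partial_x^4$, so it is a polynomial $p(\partial_x)$. Since it has $\psi$ as an eigenfunction, $p(iz)=p(-iz)=p(-z)$. Hence $\cL=\CC[\partial_x^4]$ and $r=4$.

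Take $\Gamma_1=(0,s]$ and $\Gamma_2=[0,t]$, with $s,t>0$. Both $\psi$ and $\partial_z\psi$ vanish at $z=0$, so \eqref{CD} holds with $\widetilde\psi=\psi$ and $S_2=\{t\}$. Theorem \ref{main}, with $S_1=\{s\}$, gives $\cD(T)=\CC$. Thus the prolate spheroidal property of the sine transform is already lost when the vibrating string is replaced by the clamped beam.

\end{document}
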